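\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hs{\mathcal{S}}
\def\hht{\mathcal{T}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf\Large A short proof of the diversity bound for intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of a family $\hf\subset\binom{[n]}{k}$ is the number of its members that avoid an element of maximum degree. Frankl and Wang proved that for $n>36k$ an intersecting family has diversity at most $\binom{n-3}{k-2}$. We give a short proof of this theorem, valid for $n\geq 32k$, which also identifies the extremal families. It uses no shifting. Instead we compare two estimates for the variance of $|A\cap B|$, where $A$ and $B$ are random members of $\hf$. The only results assumed are the eigenvalues of the Johnson scheme and the Kruskal--Katona Theorem.
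\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{[n]}{k}$ for the set of all $k$-element subsets of $[n]$. A family $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if no two of its members are disjoint, and it is a {\it star} if some element lies in all of them. Families $\ha$ and $\hb$ are {\it cross-intersecting} if each member of $\ha$ meets each member of $\hb$. The starting point of the subject is that no intersecting family is larger than the largest star.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}]
If $n\geq 2k>0$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $|\hf|\leq\binom{n-1}{k-1}$.
\end{thm}

To compare a non-empty family with a star, put
\[
\hf(i)=\{F\setminus\{i\}\colon i\in F\in\hf\},\qquad \hf(\bar{i})=\{F\in\hf\colon i\notin F\}
\]
and
\[
\varrho(\hf)=\max_{i\in[n]}\frac{|\hf(i)|}{|\hf|},\qquad \gamma(\hf)=\min_{i\in[n]}|\hf(\bar{i})|.
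\]
The number $|\hf(i)|$ is the {\it degree} of $i$, and $\gamma(\hf)$ is the {\it diversity} of $\hf$. The basic examples of large diversity are the triangle families
\[
\widetilde{\hht}=\left\{F\in\binom{[n]}{k}\colon |F\cap[3]|=2\right\},\qquad
\hht=\left\{F\in\binom{[n]}{k}\colon |F\cap[3]|\geq 2\right\}.
\]
Let $n\geq 2k\geq 4$ and $\widetilde{\hht}\subset\hf\subset\hht$. Then $|\hf(\bar{i})|=\binom{n-3}{k-2}$ for $i\leq 3$ and $|\hf(\bar{i})|\geq 3\binom{n-4}{k-2}\geq\binom{n-3}{k-2}$ for $i>3$. Hence $\gamma(\hf)=\binom{n-3}{k-2}$.

Lemons and Palmer \cite{LP} showed that no intersecting family has larger diversity when $n>6k^3$. This condition was relaxed to $n\geq 6k^2$ by Frankl \cite{F17}, to $n>Ck$ with an unspecified constant $C$ by Kupavskii \cite{Ku}, to $n>72k$ by Frankl \cite{F20}, and to $n>36k$ by Frankl and Wang \cite{FW}. Huang \cite{Hu} showed that $n>3k$ is not enough. Zhang \cite{Z} recently proved the bound for $n\geq\max\{4k,6000\}$. He also quotes a result of Frankl and Wang for $n>10k$ \cite[Theorem 1.3]{Z}, whose proof we have not seen.

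Our aim is a simple proof of the main theorem of \cite{FW}, not a new record for the constant. We obtain the theorem in the following form (the case $k=1$ is trivial).

\begin{thm}\label{thm-main}
Let $k\geq 2$ and $n\geq 32k$. Every intersecting family $\hf\subset\binom{[n]}{k}$ satisfies
\begin{align}\label{ineq-main}
\gamma(\hf)\leq\binom{n-3}{k-2}.
\end{align}
Equality holds if and only if $\widetilde{\hht}\subset\hf\subset\hht$ after a permutation of $[n]$.
\end{thm}

As in \cite{F20} and \cite{FW}, the heart of the matter is to find an element in more than half of the members.

\begin{thm}\label{thm-half}
Let $k\geq 3$ and $n\geq 32k$. If $\hf\subset\binom{[n]}{k}$ is intersecting and $|\hf|\geq\binom{n-3}{k-2}$, then $\varrho(\hf)>\frac{1}{2}$.
\end{thm}

The corresponding result of \cite{FW} is proved by shifting ad extremis and a case analysis of the shift-resistant pairs. That proof draws on Katona's intersecting shadow theorem and on several inequalities for cross-intersecting families. The passage to diversity, due to Frankl \cite{F20}, then needs a second shifting argument, which is reproduced in the appendix of \cite{FW2}. We replace the first argument by one quadratic inequality. We avoid the second by applying Theorem \ref{thm-half} twice, the second time to a subfamily in which two given elements have degree exactly half the size.

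The idea behind Theorem \ref{thm-half} is as follows. Let $Z$ be the size of the intersection of two independent random members of $\hf$. If $\varrho(\hf)\leq\frac12$, then Lemma \ref{lem-var} below gives $\Var Z\geq\frac14\E Z$, so
\[
\E (Z-1)(Z-2)\geq(\E Z)^2-\frac{11}{4}\E Z+2\geq\frac{7}{64}.
\]
For a large intersecting family, on the other hand, eigenvalues give a small upper bound on $\E Q(Z)$, where $Q$ is a quadratic polynomial that tends to $(s-1)(s-2)$ for fixed $k$ and $n\to\infty$. The proof consists in carrying out the displayed computation with $Q$ in place of $(s-1)(s-2)$.

The eigenvalue method goes back to Delsarte \cite{D}, Lov\'{a}sz \cite{L} and Wilson \cite{W}. It was applied to degrees in intersecting families by Huang and Zhao \cite{HZ} and by Ihringer and Kupavskii \cite{IK}. Zhang \cite{Z} applies it to diversity, following the upper shadows of $\hf$ up to the middle layer, whereas we stay on a single layer. Our final count on three points follows Kupavskii \cite{Ku} and Frankl and Wang \cite{FW2}; the latter paper also records the case of equality for $n>36k$.

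We close the introduction with the two classical results that we use. Let $K$ and $H_i$, $0\leq i\leq k$, be the matrices indexed by $\binom{[n]}{k}$ with
\[
K(A,B)=\begin{cases}1,&A\cap B=\emptyset,\\ 0,&A\cap B\neq\emptyset,\end{cases}
\qquad H_i(A,B)=\binom{|A\cap B|}{i}.
\]
Let $\hs_i=\{F\in\binom{[n]}{k}\colon [i]\subset F\}$.

\begin{thm}[\cite{D,W}, see {\cite[Chapter 6]{GM}}]\label{thm-johnson}
For $n\geq 2k$ there is an orthogonal decomposition $\mathbb{R}^{\binom{[n]}{k}}=V_0\oplus\cdots\oplus V_k$ such that
\begin{itemize}
\item[(i)] $K$ acts on $V_j$ as the scalar $(-1)^j\binom{n-k-j}{k-j}$;
\item[(ii)] $H_i$ acts on $V_j$ as the scalar $\binom{k-j}{i-j}\binom{n-i-j}{k-i}$ if $j\leq i$, and as $0$ if $j>i$;
\item[(iii)] the characteristic vector of $\hs_i$ lies in $V_0\oplus\cdots\oplus V_i$.
\end{itemize}
\end{thm}

\begin{thm}[Kruskal--Katona, in the form of Lov\'{a}sz {\cite[Problem 13.31]{L2}}]\label{thm-kk}
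Let $\hh$ be a family of $r$-sets with $|\hh|=\binom{\xi}{r}$, where $\xi\geq r$ is real. For $1\leq s\leq r$, at least $\binom{\xi}{s}$ sets of size $s$ are contained in members of $\hh$.
\end{thm}

\section{Two inequalities for a random intersection}

In this section we bound the variance of the intersection size from below and from above. Let $k\geq 3$, $n\geq 2k$, and let $\hf\subset\binom{[n]}{k}$ be non-empty. Choose $A,B\in\hf$ uniformly and independently, and put
\[
Z=|A\cap B|,\qquad \delta_i=\Pr(i\in A)=\frac{|\hf(i)|}{|\hf|}.
\]
Then $\sum_i\delta_i=k$ and $\E Z=\sum_i\delta_i^2$. The lower bound holds for every family.

\begin{lem}\label{lem-var}
$\Var Z\geq\sum_i\delta_i^2(1-\delta_i)^2$.
\end{lem}

\begin{proof}
Let $(c_{ij})$ be the covariance matrix of the characteristic vector of $A$. Thus $\Pr(i,j\in A)=c_{ij}+\delta_i\delta_j$ and $c_{ii}=\delta_i(1-\delta_i)$. By independence,
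\[
\E Z^2=\sum_{i,j}(c_{ij}+\delta_i\delta_j)^2=\sum_{i,j}c_{ij}^2+2\sum_{i,j}c_{ij}\delta_i\delta_j+(\E Z)^2.
\]
The first sum on the right is at least $\sum_i c_{ii}^2$. The second is non-negative, as a covariance matrix is positive semidefinite.
\end{proof}

The upper bound is calibrated on the stars $\hs_1$ and $\hs_2$. For $\hf=\hs_j$ the variable $Z-j$ is hypergeometric, so $Z$ has mean and variance
\[
\mu_j=j+\frac{(k-j)^2}{n-j},\qquad \sigma_j^2=\frac{(k-j)^2(n-k)^2}{(n-j)^2(n-j-1)}.
\]
Define
\[
Q(s)=(s-\mu_1)^2-\beta(s-\mu_1)-\sigma_1^2,\qquad\mbox{where }\ \beta=\frac{(n-2k+1)^2}{(n-1)(n-3)}.
\]

\begin{lem}\label{lem-spec}
If $\hf$ is intersecting, then
\begin{align}\label{ineq-spec}
\E Q(Z)\leq\frac{2(k-2)}{n-k-2}\cdot\frac{\binom{n-4}{k-2}}{|\hf|}.
\end{align}
\end{lem}

\begin{proof}
By Theorem \ref{thm-johnson} (ii), the eigenvalues of $H_0,H_1,H_2$ on $V_0,V_1,V_2$ form a triangular array with non-zero diagonal. Hence some combination $P=\alpha_0H_0+\alpha_1H_1+\alpha_2H_2$ agrees with $K$ on $V_0\oplus V_1\oplus V_2$. Looking at $V_2$ we find $\alpha_2=\binom{n-k-2}{k-2}/\binom{n-4}{k-2}$. The entries of $P$ are $\frac{\alpha_2}{2}R(|A\cap B|)$ for a monic quadratic polynomial $R$.

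On $V_j$ with $j\geq 3$ the matrix $P$ vanishes, so every eigenvalue of $P-K$ is at most $\binom{n-k-3}{k-3}$. The characteristic vector $\chi$ of $\hf$ satisfies $\chi^{T}K\chi=0$. Therefore
\begin{align}\label{ineq-form}
\frac{\alpha_2}{2}|\hf|^2\,\E R(Z)=\chi^{T}(P-K)\chi\leq\binom{n-k-3}{k-3}|\hf|.
\end{align}
This is \eqref{ineq-spec} with $R$ in place of $Q$.

It remains to check that $R=Q$. Write $R(s)=(s-\mu_1)^2-\beta'(s-\mu_1)-v$. For $\hf=\hs_1$ and $\hf=\hs_2$ we have $(P-K)\chi=0$ by Theorem \ref{thm-johnson} (iii), so $\E R(Z)=0$ by the equality in \eqref{ineq-form}. For $\hs_1$ this says $v=\sigma_1^2$. For $\hs_2$ it says $\sigma_2^2+d^2-\beta'd-\sigma_1^2=0$, where $d=\mu_2-\mu_1=\frac{(n-k)^2}{(n-1)(n-2)}$. Thus
\[
\beta'=d+\frac{\sigma_2^2}{d}-\frac{\sigma_1^2}{d}
=\frac{(n-k)^2}{(n-1)(n-2)}+\frac{(k-2)^2(n-1)}{(n-2)(n-3)}-\frac{(k-1)^2}{n-1}=\beta.\qedhere
\]
\end{proof}

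\section{An element in more than half of the members}

In this section we play the two lemmas against each other.

\begin{proof}[Proof of Theorem \ref{thm-half}]
Since $|\hf|\geq\binom{n-3}{k-2}$, Lemma \ref{lem-spec} gives
\begin{align}\label{ineq-upper}
\E Q(Z)\leq\frac{2(k-2)}{n-k-2}\cdot\frac{n-k-1}{n-3}\leq\frac{2(k-1)}{n-3}\leq\frac{2k}{n}\leq\frac{1}{16}.
\end{align}
Suppose that $\delta_i\leq\frac12$ for all $i$. We show that $\E Q(Z)>\frac{1}{16}$.

Put $p=\frac{k-1}{n-1}<\frac{1}{32}$ and $q=1-p$. In this notation
\[
\mu_1=1+(n-1)p^2,\qquad \sigma_1^2=\frac{(n-1)^2}{n-2}p^2q^2\leq(n+1)p^2q^2,\qquad \beta=\frac{n-1}{n-3}(1-4pq).
\]
Let $t=\E Z-\mu_1$ and $\varepsilon_i=\delta_i-p$. From $\sum_i\delta_i=k=1+(n-1)p$ and $\sum_i\delta_i^2=\mu_1+t$ we get
\begin{align}\label{eq-sums}
\sum_i\varepsilon_i=q,\qquad \sum_i\varepsilon_i^2=t+q^2.
\end{align}
Now $\delta_i(1-\delta_i)=pq+\varepsilon_i(q-p-\varepsilon_i)$, and $q-p-\varepsilon_i=q-\delta_i\geq q-\frac12>0$. Squaring and using $(q-\frac12)^2=\frac14-pq$, we obtain
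\[
\delta_i^2(1-\delta_i)^2\geq p^2q^2+2pq(q-p)\varepsilon_i+\Big(\frac14-3pq\Big)\varepsilon_i^2.
\]
Sum this over $i$. By Lemma \ref{lem-var} and \eqref{eq-sums},
\[
\Var Z-\sigma_1^2\geq\Big(\frac14-3pq\Big)t+q^2\Big(\frac14-p-2p^2\Big).
\]
The last term equals $\frac14-\frac32p+p^2(\frac14+3p-2p^2)$, which exceeds $\frac{13}{64}$. Hence, with $b=\beta-\frac14+3pq$,
\[
\E Q(Z)=\Var Z-\sigma_1^2+t^2-\beta t>t^2-bt+\frac{13}{64}\geq\frac{13}{64}-\frac{b^2}{4}.
\]
As $k\geq 3$, we have $1\leq\frac{n-1}{n-3}\leq\frac1q$. So $1-4pq\leq\beta\leq\frac1q-4p$, and
\[
0<\frac34-pq\leq b\leq\frac34+\frac{p^2}{q}-3p^2\leq\frac34.
\]
Thus $\E Q(Z)>\frac{13}{64}-\frac{9}{64}=\frac{1}{16}$, contrary to \eqref{ineq-upper}.
\end{proof}

\section{The maximum diversity}

In this section we deduce Theorem \ref{thm-main}. Write $N=\binom{n-3}{k-2}$. The following lemma is a variant of one in \cite{Ku} and of \cite[Lemma 2.4]{FW2}.

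\begin{lem}\label{lem-cross}
Let $k\geq 3$, $n\geq 12k$, $m=n-3$ and $\ell\in\{k-1,k\}$. If $\ha\subset\binom{[m]}{k-2}$ and $\hb\subset\binom{[m]}{\ell}$ are cross-intersecting and $|\ha|\geq\frac{N}{4}$, then $|\hb|\leq\frac18(N-|\ha|)$.
\end{lem}

\begin{proof}
We may assume that $|\hb|=\binom{\xi}{m-\ell}$ with a real $\xi\geq m-\ell$. No member of $\ha$ lies in the complement of a member of $\hb$. Theorem \ref{thm-kk}, applied to these complements, gives
\[
\binom{\xi}{k-2}\leq N-|\ha|\leq\frac34N<N-3\binom{m-1}{k-3}\leq\binom{m-3}{k-2}.
\]
Hence $\xi<m-3$. The ratio $\binom{\xi}{m-\ell}/\binom{\xi}{k-2}$ increases with $\xi$ for $\xi\geq m-\ell$, so
\[
\frac{|\hb|}{N-|\ha|}\leq\frac{\binom{m-3}{\ell-3}}{\binom{m-3}{k-2}}\leq\frac{k-2}{m-k}\leq\frac18.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
An intersecting graph is a star or a triangle, which settles $k=2$. Let $k\geq 3$ and $\gamma(\hf)\geq N$. It suffices to show that $\widetilde{\hht}\subset\hf\subset\hht$ after a permutation of $[n]$, since all such families have diversity exactly $N$.

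Let $x$ be an element of maximum degree. By Theorem \ref{thm-half}, applied to $\hf(\bar{x})$, there is an element $y$ such that $h>\frac{N}{2}$ members of $\hf$ contain $y$ but not $x$. By the choice of $x$, at least $h$ members contain $x$ but not $y$. Let $\hg\subset\hf$ consist of $h$ members of each of these two kinds. Then $|\hg|=2h>N$, so Theorem \ref{thm-half} yields an element $z$ in more than $h$ members of $\hg$. Both $x$ and $y$ lie in exactly $h$ members of $\hg$, so $T=\{x,y,z\}$ has three elements.

For $S\subset T$ let $f_S$ be the number of $F\in\hf$ with $F\cap T=S$; we omit braces in subscripts. The choice of $y$ and $z$ gives
\begin{align}\label{ineq-three}
f_x+f_{xz}>\frac{N}{2},\qquad f_y+f_{yz}>\frac{N}{2},\qquad f_{xz}+f_{yz}>\frac{N}{2}.
\end{align}
Let $u,v,w$ be the elements of $T$ in any order. Then
\begin{align}\label{ineq-avoid}
N\leq|\hf(\bar{w})|=f_{uv}+f_u+f_v+f_\emptyset.
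\end{align}
Moreover, the members counted by $f_{uv}$ meet those counted by $f_w$ and by $f_\emptyset$ outside $T$. By Lemma \ref{lem-cross},
\begin{align}\label{ineq-local}
f_{uv}\geq\frac{N}{4}\quad\mbox{implies}\quad f_w,\ f_\emptyset\leq\frac{N-f_{uv}}{8}.
\end{align}

By \eqref{ineq-three}, which is symmetric in $x$ and $y$, we may assume $f_{xz}>\frac N4$. Then $f_y,f_\emptyset\leq\frac N8$ by \eqref{ineq-local}, and \eqref{ineq-three} gives $f_{yz}>\frac N4$. This in turn yields $f_x\leq\frac N8$, so $f_{xy}\geq\frac58N$ by \eqref{ineq-avoid}. Thus \eqref{ineq-local} applies to all three pairs. Adding \eqref{ineq-avoid} over the three choices of $w$, we get
\[
3N\leq\sum_{w\in T}\big(f_{uv}+2f_w+f_\emptyset\big)\leq 3N-\frac58\sum_{w\in T}(N-f_{uv}),
\]
where $\{u,v\}=T\setminus\{w\}$. Since $f_{uv}\leq N$, it follows that $f_{xy}=f_{xz}=f_{yz}=N$. Then $f_x=f_y=f_z=f_\emptyset=0$ by \eqref{ineq-local}. After renaming $T$ as $[3]$, this says that $\widetilde{\hht}\subset\hf\subset\hht$.
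\end{proof}

\section{Concluding remarks}

The constant $32$ comes only from Theorem \ref{thm-half}, as the rest of the argument works for $n\geq 12k$. We have proved that theorem just in the range needed for diversity. The degree theorem of \cite{FW} covers all $n\geq 2k$ under the assumption $|\hf|\geq 36\binom{n-3}{k-3}$.

The expected range for the diversity bound is much wider.

\begin{conj}[Frankl and Wang \cite{FW2}]
Inequality \eqref{ineq-main} holds for every intersecting family $\hf\subset\binom{[n]}{k}$ with $n>4k$.
\end{conj}

Zhang's theorem \cite{Z} leaves only finitely many pairs $(n,k)$ undecided. It would be interesting to know whether a moment argument on a single layer can settle the whole conjecture.

\end{document}
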